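# A short proof that moduli spaces of parabolic bundles and generalized parabolic sheaves are of globally F-regular type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Sun and Zhou, for every genus, rank, determinant and choice of weights. For parabolic bundles, the only estimate needed is a dimension count in a product of projective spaces. The theorem for generalized parabolic sheaves is then deduced from the theorem for parabolic bundles, using a general lemma on Frobenius splittings of flag bundles.

## 1. Introduction

Let $X$ be a normal variety in characteristic $p$, with Frobenius morphism $\mathrm{Fr}$. It is *split along* an effective divisor $D$ if $\mathcal O_X\to \mathrm{Fr}^n_*\mathcal O_X(D)$ splits for some $n>0$. It is *globally F-regular* if it is split along every effective divisor [Sm].

We work over an algebraically closed field of characteristic zero. A variety is of *globally F-regular type* if almost all of its reductions are globally F-regular. "Almost all" refers to the geometric closed fibres, over a dense open subset of the base, of a model over a finitely generated $\mathbb Z$-algebra. This implies the condition in [SZ], which asks only for a dense set of reductions.

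**Theorem** (Sun–Zhou [SZ, Theorems 1.1 and 1.2]). *For every genus, rank, determinant $L$ and parabolic datum $\omega$, the following spaces, when nonempty, are of globally F-regular type.*

**(A)** *The moduli space $\mathcal U^L_{C,\omega}$ of semistable parabolic bundles on a smooth connected projective curve.*

**(B)** *The moduli space $\mathcal P^L_\omega$ of semistable generalized parabolic sheaves on the normalization of a curve with one node, irreducible or reducible.*

### Previous proofs

Sun and Zhou add parabolic points to obtain a Fano moduli space, and descend from it. They do this separately for (A) and for the two cases of (B). Their proof uses:

- codimension estimates on the parameter schemes of all three moduli problems, from [S1, S3];
- the dualizing sheaves of the singular parameter schemes in (B);
- Knop's theorem on canonical modules of quotients;
- invariant theory over an arithmetic base, with a base change lemma for quotients.

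Moon and Yoo [MY, Theorem 4.12] prove that the space in (A) is of Fano type for trivial determinant and general weights, which gives (A) in that case by [SS]. They use codimension estimates and a smooth weak Fano moduli space whose weights are near the canonical ones. Wang–Wen [WW] and Zhang–Zhou [ZZ] extend this strategy to other classical groups. I know of no proof of (B) other than that of Sun and Zhou.

### What is new

The theorem is not new. I also keep the idea of adding points and using canonical weights [SZ, MY], in the weak Fano form of [MY]. The proof below uses none of the four ingredients listed above. There are three changes.

1. **One elementary estimate suffices** (Lemma 2). It concerns hyperplanes in the fibres of a single fixed bundle. That many parabolic points make instability rare is a familiar principle [HS, SZ]. Here it is needed only fibrewise.
2. **Invariant theory is never reduced modulo $p$.** We descend only along proper maps and along maps that are birational, up to a one-dimensional torus in the reducible case (Proposition 3).
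3. **(B) is deduced from (A).** Lemma 5 shows that if $\mathrm{Fl}(V_1)\times_B\mathrm{Fl}(V_2)$ is globally F-regular, then so is $\mathrm{Fl}(V_1\oplus V_2)$. No Fano model, canonical class or theta bundle is needed for generalized parabolic sheaves.

Section 2 states the results we quote. No lemma of [SZ] is used.

## 2. Definitions and quoted results

An open subset is *big* if its complement has codimension at least two.

### The moduli problems

Let $C$ be a smooth projective curve with one or two connected components $C_j$. Fix positive rational numbers $\gamma_j$ with sum $1$. A sheaf $F$ of rank $s_j$ on $C_j$ has $\operatorname{rk}F=\sum\gamma_js_j$.

Fix a rank $r$, a line bundle $L$ on $C$ and a finite set $I\subset C$. For $x\in I$, fix integers $0=r_{x,0}<r_{x,1}<\dots<r_{x,l_x+1}=r$. A *flag* on a sheaf $E$ at $x$ is a chain of quotients
$$E_x\twoheadrightarrow Q_{x,l_x}\twoheadrightarrow\dots\twoheadrightarrow Q_{x,1},\qquad \dim Q_{x,i}=r_{x,i}.$$

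- In case (A), $C$ is connected. An *object* is a vector bundle $E$ of rank $r$ and determinant $L$, with flags at $I$. We put $Q=0$.
- In case (B), fix distinct points $x_1,x_2\notin I$, with $x_j\in C_j$ if $C$ is disconnected. An *object* is as before, except that $E$ may have torsion at $x_1,x_2$ and comes with an $r$-dimensional quotient $E_{x_1}\oplus E_{x_2}\to Q$.

A *test subsheaf* is a subsheaf $0\ne F\subsetneq E$ with $E/F$ torsion free (away from $x_1,x_2$ in case (B)). Write $Q^F_{x,i}$ and $Q^F$ for its images in $Q_{x,i}$ and $Q$.

A *weight* $\tau$ consists of rational numbers $\tau_{x,i}>0$, for $1\le i\le l_x$, with $\sum_i\tau_{x,i}<1$ for each $x$. Put
$$\chi_\tau(F)=\chi(F)-\sum_{x,i}\tau_{x,i}\dim Q^F_{x,i}-\dim Q^F,\qquad 
\delta_\tau(F)=r\chi_\tau(F)-\operatorname{rk}(F)\,\chi_\tau(E).$$
An object is *$\tau$-semistable* if $\delta_\tau(F)\le0$ for all test subsheaves, and *$\tau$-stable* if all these inequalities are strict.

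These are the definitions of [SZ], with $\tau_{x,i}=(a_{i+1}(x)-a_i(x))/k$ and $\gamma_j=c_j/(c_1+c_2)$. Indeed, by summation by parts, their (modified) parabolic Euler characteristic minus $\dim Q^F$ differs from $\chi_\tau(F)$ by a constant multiple of $\operatorname{rk}F$.

We use the following parts of the construction of the moduli spaces.

**(M1)** [MS; NR; S1; S2; S3, Theorems 2.13, 2.24, 2.26]. Semistability and stability are open conditions, and all semistable objects occur in one family of finite type. They have a coarse moduli space $M_\tau$, which is a normal projective variety when nonempty. Two objects define the same point exactly when they have the same Jordan–Hölder factors. In particular, a stable object is the only representative of its point.

The references let the determinant vary. Twisting by line bundles permutes the fibres of the determinant map transitively, so every fibre is normal, like the general one. The fibres are irreducible because the stack of bundles with fixed determinant is irreducible (for (B), use also Lemma 6). The spaces $M_\tau$ are those of the Theorem.

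**(M2)** [S1, §1; S3, §3]. In case (A), $M_\tau$ has an ample $\mathbb Q$-divisor class whose pullback to the base of any semistable family $\mathcal E$ is
$$\theta_\tau=-c_1(R\pi_*\mathcal E)+\sum_{x,i}\tau_{x,i}\,c_1(\mathcal Q_{x,i})+\frac{\chi_\tau(E)}{r}\,c_1(\mathcal E_y).$$
Here $\pi$ is the projection to the base and $y$ is any point of $C$.

**(M3)** [MS, Y, BY]. In case (A), suppose that every semistable object is stable and that some $r_{x,1}$ equals $1$. Then $M_\tau$ is smooth and carries a universal family. If $\mathcal A$ is the sheaf of its trace-free flag-preserving endomorphisms, then $\pi_*\mathcal A=0$ and $R^1\pi_*\mathcal A$ is the tangent bundle.

We often *perturb* a weight, by changing it slightly or by adding flags of small weight at new points. The values of $\delta_\tau$ have bounded denominators, and changing one weight by $\eta$ changes them by at most $r^2|\eta|$. This gives:

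**(P)** A sufficiently small perturbation $\tau'$ of $\tau$ preserves the sign of every nonzero $\delta_\tau(F)$, for all objects at once. Hence $\tau$-stable implies $\tau'$-stable, $\tau'$-semistable implies $\tau$-semistable, and there is a morphism $M_{\tau'}\to M_\tau$.

### Frobenius splitting

Global F-regularity passes to open subsets and can be checked on the smooth locus. It holds for smooth affine varieties. For (A) we quote one theorem.

**(F1)** [SS, Theorem 1.2]. Log Fano varieties in characteristic zero are of globally F-regular type. In particular, this holds for a smooth projective $Z$ with $-K_Z$ nef and big.

For (B) we also quote the following facts in characteristic $p$.

**(F2)** [SS, Theorem 3.9]. If $X$ is split along $D$ and $X\setminus D$ is globally F-regular, then $X$ is globally F-regular.

It follows that a product of smooth globally F-regular varieties is globally F-regular: take the product of splittings along divisors with affine complements.

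**(F3)** A complete flag variety $\mathrm{Fl}$ is globally F-regular [LRT]. Sections of an ample line bundle on $\mathrm{Fl}$ restrict surjectively to each Schubert variety [BK, Theorem 3.1.1]. For $q=p^n$ odd, the vector bundle $\mathrm{Fr}^n_*\,\omega_{\mathrm{Fl}}^{(1-q)/2}$ is trivial (Andersen [A], Haboush [H]).

## 3. Descent and a dimension count

**Lemma 1.** *Let $f:X\to Y$ be a morphism of normal varieties, with $X$ of globally F-regular type. Then $Y$ is of globally F-regular type in each of the following cases.*

*(a) $f$ is proper and surjective.*

*(b) $f(X)$ contains a big open subset of $Y$, the map $f$ is invariant under a torus $T$ acting on $X$, and its general fibre is one $T$-orbit. The torus may be trivial.*

*Proof.* It suffices to find a retraction of $\mathcal O_Y\to f_*\mathcal O_X$ in almost all reductions. Indeed, we may then replace $Y$ by its smooth locus. A splitting of $X$ along $f^*D$ gives a splitting of $Y$ along $D$:
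$$\mathrm{Fr}^n_*\mathcal O_Y(D)\to f_*\mathrm{Fr}^n_*\mathcal O_X(f^*D)\to f_*\mathcal O_X\to\mathcal O_Y .$$

(a) In characteristic zero, the normalized trace of the Stein factorization is a retraction. It passes to almost all reductions, since $f_*\mathcal O_X$ is coherent and commutes with base change over a dense open subset of the arithmetic base.

(b) Over a dense open subset of $Y$, the map $f$ is smooth and $T\times X\to X\times_YX$ is surjective. These conditions, normality, and the condition on $f(X)$ persist in almost all reductions.

In such a reduction, let $V\subset Y$ be open. A $T$-invariant regular function on $f^{-1}(V)$ is constant on the geometric generic fibre, so it is a rational function on $V$. It has no poles, because $f(X)$ contains the generic point of every prime divisor. Thus $\mathcal O_Y=(f_*\mathcal O_X)^T$, which is the weight zero summand of $f_*\mathcal O_X$. ∎

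Let $E$ be a bundle of rank $r\ge2$ on a connected curve of genus $g$. For an integer $c$, call $E$ *$c$-bounded* if $h^1(\mathcal End\,E)+r^2+1\le c$.

Fix distinct points $y_1,\dots,y_m$. Let $P_E\cong(\mathbb P^{r-1})^m$ be the variety of tuples $H$ of hyperplanes $H_i\subset E_{y_i}$. For a subbundle $F$ of rank $s$, put
$$t=\#\{i: F_{y_i}\subset H_i\},\qquad e(F)=s\deg E-r\deg F,\qquad u(F)=rt-(r-s)m .$$
We regard the quotients $E_{y_i}/H_i$ as new flags. Giving each of them the weight $\varepsilon$ adds $\varepsilon u(F)$ to $\delta(F)$.

**Lemma 2.** *Let $E$ be $c$-bounded. There is a big open subset $P_E^\circ\subset P_E$ such that, for $H\in P^\circ_E$ and every subbundle $F$ of rank $0<s<r$,*
$$e(F)\ge -c\qquad\text{and}\qquad u(F)\le 2e(F)+2c-m .$$

*Proof.* The bundle $\mathcal Hom(F,E/F)$ has degree $e=e(F)$ and is a quotient of $\mathcal End\,E$. By Riemann–Roch,
$$0\le \dim\operatorname{Hom}(F,E/F)\le e+s(r-s)(1-g)+h^1(\mathcal End\,E)\le e+c-1 .$$
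This proves the first inequality. Since $\operatorname{Hom}(F,E/F)$ is the tangent space of the Quot scheme, the subbundles with given $s,e$ form a family of dimension at most $e+c-1$.

Each condition $F_{y_i}\subset H_i$ has codimension $s$. So the tuples $H$ for which some such $F$ lies in $t$ of the hyperplanes form a set of codimension at least $st-(e+c-1)$. This is at least $2$ when $st>e+c$. Only finitely many triples $(s,e,t)$ with $e\ge-c$ satisfy that inequality.

Remove the closures of the corresponding sets. On the complement we always have $st\le e+c$, and so
$$u(F)=2st-\big(st+(r-s)(m-t)\big)\le 2(e+c)-m. \qquad ∎$$

Return to case (A) or (B), with $r\ge2$ and $M_\tau\neq\emptyset$. By (M1), we can fix $c$ such that every locally free $\tau$-semistable object is $c$-bounded on each $C_j$. Choose $m$ new points on each $C_j$, away from all points already marked. If $C$ is disconnected, $P_E$ and $P_E^\circ$ denote the products over its two components. Objects with the new flags are written as pairs $(E,H)$.

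Both parts of the Theorem will follow from the next criterion.

**Proposition 3.** *Let $\tau'$ be a weight for pairs that is a small perturbation of $\tau$, as in (P). Let $W$ be a variety of globally F-regular type carrying a family of pairs. Assume:*

1. *The morphism $M_{\tau'}\to M_\tau$ is dominant, and every point of $M_{\tau'}$ has a locally free representative.*
2. *The isomorphism classes in $W$ are the orbits of a torus $T$ acting on $W$, and some member of the family is $\tau'$-stable.*
3. *The family contains every $(E,H)$ with $E$ locally free and $\tau$-semistable and $H\in P_E^\circ$.*

*Then $M_\tau$ is of globally F-regular type.*

*Proof.* Let $X\subset W$ be the open $\tau'$-semistable locus, and consider
$$W\supset X\xrightarrow{\ f\ }M_{\tau'}\longrightarrow M_\tau .$$
The second map is proper and surjective. The map $f$ is $T$-invariant, and its fibre through any point of the dense stable locus is one orbit. By Lemma 1, it remains to show that $f(X)$ contains a big open subset.

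Suppose it does not. Since $f(X)$ is constructible and $M_{\tau'}$ is normal, there is a nonempty set $D$, disjoint from $f(X)$, that is cut out by one equation in an open subset of $M_{\tau'}$.

Let $R$ be a scheme of finite type parametrizing all locally free $\tau$-semistable objects, and let $P\to R$ be the bundle with fibres $P_E$. The classifying map $\psi$ from the $\tau'$-semistable locus of $P$ to $M_{\tau'}$ is surjective, by assumption 1 and (P). Replace $R$ by an irreducible component over which $\psi^{-1}(D)$ is nonempty.

By Krull's principal ideal theorem, $\psi^{-1}(D)$ has codimension at most one in $P$. By assumption 3 it misses every $P_E^\circ$, so it has codimension at least two. This is a contradiction. ∎

## 4. Parabolic bundles

In this section we are in case (A). Suppose that $r\ge2$, that a $c$-bounded object exists, and that $m>2c+2r^2|I|$. Write $(\alpha,\varepsilon)$ for the weight equal to $\alpha$ on $I$ and to $\varepsilon$ at each $y_i$.

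Every weight $\alpha$ on $I$ satisfies $\delta_\alpha(F)\le -e(F)+r^2|I|$. So for $c$-bounded $E$ and $H\in P_E^\circ$, Lemma 2 gives
$$\delta_{(\alpha,1/2)}(F)=\delta_\alpha(F)+\tfrac12u(F)\le c+r^2|I|-\tfrac m2<0 .\tag{$*$}$$

**Proposition 4.** *There is a weight $\beta$ for pairs with the following properties.*

*(i) No $\delta_\beta(F)$ is zero.*

*(ii) The pair $(E,H)$ is $\beta$-stable whenever $E$ is $c$-bounded and $H\in P_E^\circ$.*

*(iii) The space $Z=M_\beta$ is smooth, carries a universal family, and is of globally F-regular type.*

*Proof.* At all marked points, old and new, define the canonical weight
$$\kappa_{x,i}=\frac{r_{x,i+1}-r_{x,i-1}}{2r}.$$
It satisfies $\sum_i\kappa_{x,i}<1$ and equals $1/2$ at the new points. By $(*)$, the pairs in (ii) are $\kappa$-stable.

Obtain $\beta$ from $\kappa$ by raising the weight at $y_1$ by a small $\eta>0$. This adds $\eta s$ or $\eta(s-r)$ to $\delta_\kappa(F)$, and neither number is zero. So (P) gives (i) and (ii). By (M3), $Z$ is smooth and has a universal family $\mathcal E$.

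The morphism $Z\to M_\kappa$ is injective on the nonempty open $\kappa$-stable locus. By (M2), $\theta_\kappa$ is therefore nef and big on $Z$. By (F1), it now suffices to check the standard formula $-K_Z\equiv2r\theta_\kappa$.

Put $h=c_1(\mathcal E_y)$, so that $c_1(\mathcal E)=c_1(L)+\pi^*h$. Put $b=\pi_*\mathrm{ch}_2(\mathcal E)$. Grothendieck–Riemann–Roch gives
$$c_1(R\pi_*\mathcal E)=b+(1-g)h,\qquad c_1(R\pi_*\mathcal End\,\mathcal E)=2rb-2(\deg L)h .$$

Let $\mathcal N_x$ be the quotient of $\mathcal End\,\mathcal E_x$ by the flag-preserving endomorphisms. Drop the index $x$, and write $\mathcal Q_{l+1}=\mathcal E_x$ and $\xi_i=c_1(\mathcal Q_i)$. The bundle $\mathcal N_x$ has a filtration with graded pieces $\mathcal Hom(\ker(\mathcal Q_{i+1}\to\mathcal Q_i),\mathcal Q_i)$. Hence
$$c_1(\mathcal N_x)=\sum_{i=1}^{l}(r_{i+1}\xi_i-r_i\xi_{i+1})=2r\sum_{i=1}^{l}\kappa_i\Big(\xi_i-\frac{r_i}{r}h\Big).$$
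By (M3),
$$\begin{aligned}-K_Z&\equiv-c_1(R\pi_*\mathcal End\,\mathcal E)+\sum_xc_1(\mathcal N_x)\\
&=-2r\,c_1(R\pi_*\mathcal E)+2\chi(E)h+\sum_xc_1(\mathcal N_x)=2r\theta_\kappa. \qquad ∎\end{aligned}$$

**Proof of (A).** If $r=1$, then $M_\tau$ is a point. Otherwise choose $c$ as in Section 3 and $m$ as above. Put $\tau'=(\tau,\varepsilon)$ with $\varepsilon>0$ small. For $\tau$-semistable $E$ and $H\in P_E^\circ$, inequality $(*)$ gives
$$\delta_{\tau'}(F)=(1-2\varepsilon)\,\delta_\tau(F)+2\varepsilon\,\delta_{(\tau,1/2)}(F)<0 .$$
So all these pairs are $\tau'$-stable, and $M_{\tau'}\to M_\tau$ is surjective. They also occur in $Z$, by Proposition 4. Apply Proposition 3 with $W=Z$ and $T$ trivial. ∎

## 5. Generalized parabolic sheaves

Here $W$ will be a Grassmann bundle, and the next lemma will show that it is of globally F-regular type. Constructing splittings from the Steinberg module $H^0(\mathrm{Fl},\omega^{(1-q)/2})$ is a classical method; see [BK, HT]. I have not seen this statement elsewhere. We write $\mathrm{Fl}(V)$ for the bundle of complete flags in $V$.

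**Lemma 5.** *Let $V_1,V_2$ be vector bundles on a smooth variety $B$ over an algebraically closed field of characteristic $p>2$. If $S=\mathrm{Fl}(V_1)\times_B\mathrm{Fl}(V_2)$ is globally F-regular, then so is $\tilde S=\mathrm{Fl}(V_1\oplus V_2)$.*

*Proof.* Let $\pi$ and $\tilde\pi$ be the projections to $B$. Choose an effective divisor $D$ such that $B\setminus D$ is affine and $V_1,V_2$ are trivial on it. Over $B\setminus D$, the variety $\tilde S$ is the product of a smooth affine variety and a flag variety. By (F2) and (F3), it suffices to split $\tilde S$ along $\tilde\pi^*D$.

*Step 1: a square root of a splitting.* We use the duality $\operatorname{Hom}(\mathrm{Fr}^n_*\mathcal O_S,\mathcal O_S)=H^0(S,\omega_S^{1-p^n})$. By hypothesis, for some $n$ there is a splitting $\varphi$ that vanishes on $\pi^*D$ as a section. Its composite with itself is the splitting
$$\varphi^{p^n+1}=\sigma^2,\qquad\text{where }\sigma=\varphi^{(p^n+1)/2}.$$
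Put $q=p^{2n}$, $\Phi=\mathrm{Fr}^{2n}$ and $N=\omega_S^{(1-q)/2}$. Then $\sigma$ is a section of $N$ vanishing on $\pi^*D$, and $\sigma:\mathcal O_S\to\Phi_*N$ splits. Pushing forward, we find that $\sigma:\mathcal O_B\to\Phi_*\pi_*N$ splits.

*Step 2: a direct summand.* Embed $S$ in $\tilde S$ as the flags passing through $V_1$. In each fibre this is a Schubert variety. Its normal bundle is $\pi^*\mathcal Hom(V_1,V_2)$, so the line bundle
$$\tilde N=\big(\omega_{\tilde S}\otimes\tilde\pi^*\det\mathcal Hom(V_1,V_2)\big)^{(1-q)/2}$$
restricts to $N$. By (F3), the restriction map $\tilde\pi_*\tilde N\to\pi_*N$ is surjective.

Let $\mathbb G_m$ act by scaling $V_1$. It fixes $S$ pointwise, acts on $N$ with a single weight $w$, and acts on the normal bundle with a single nonzero weight. Looking at the leading term along $S$, we see that a nonzero eigensection of $\tilde\pi_*\tilde N$ has weight $w$ exactly when its restriction to $S$ is nonzero. So the weight $w$ summand of $\tilde\pi_*\tilde N$ maps isomorphically onto $\pi_*N$.

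*Step 3: pulling back.* Let $\tilde\sigma$ be the lift of $\sigma$ to this summand. The lifting is $\mathcal O_B$-linear, so $\tilde\sigma$ vanishes on $\tilde\pi^*D$. By Step 1, the map
$$\tilde\sigma:\mathcal O_B\to\Phi_*\tilde\pi_*\tilde N=\tilde\pi_*\Phi_*\tilde N$$
splits. Locally on $B$ we have $\Phi_*\tilde N\cong\Phi_*\mathcal O_B\boxtimes\Phi_*\omega_{\mathrm{Fl}}^{(1-q)/2}$, which is free by (F3). Hence $\tilde\pi^*\tilde\pi_*\Phi_*\tilde N=\Phi_*\tilde N$.

Applying $\tilde\pi^*$ shows that $\tilde\sigma:\mathcal O_{\tilde S}\to\Phi_*\tilde N$ splits. This map factors through $\Phi_*\mathcal O_{\tilde S}(\tilde\pi^*D)$, so $\tilde S$ is split along $\tilde\pi^*D$. ∎

From now on we are in case (B). Two elementary lemmas supply the remaining assumptions of Proposition 3. The first is known [S1, S2], and we include a proof.

**Lemma 6.** *For any weight $\tau$, every point of $M_\tau$ has a locally free representative.*

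*Proof.* Let $(E,Q)$ be semistable, and let $\Gamma$ be its torsion subsheaf, of length $t_i$ at $x_i$. The inequality $\delta_\tau(\Gamma)\le0$ forces $\Gamma$ to be a sum of skyscraper sheaves of length one, and to inject into $Q$. So there is an exact sequence
$$0\to(\Gamma,\Gamma)\to(E,Q)\to(\bar E,\bar Q)\to0,$$
with $\bar E$ locally free and $\dim\bar Q=r-t_1-t_2$.

Choose a subspace $A_i\subset\ker(\bar E_{x_i}\to\bar Q)$ of dimension $t_i$. Let $E'\supset\bar E$ be the bundle obtained by allowing a simple pole at $x_i$ with polar part in $A_i$. Then $E'/\bar E\cong\Gamma$ and $\ker(\bar E_{x_i}\to E'_{x_i})=A_i$. Let $Q'$ be the pushout of
$$E'_{x_1}\oplus E'_{x_2}\leftarrow\bar E_{x_1}\oplus\bar E_{x_2}\to\bar Q .$$
By the choice of the $A_i$, we obtain an exact sequence
$$0\to(\bar E,\bar Q)\to(E',Q')\to(\Gamma,\Gamma)\to0 .$$

For a test subsheaf $F\subset E'$, let $G\subset E$ be the preimage of $F\cap\bar E$. It has the same ranks as $F$, and $\chi_\tau(F)\le\chi_\tau(F\cap\bar E)=\chi_\tau(G)$. Also $\chi_\tau(E')=\chi_\tau(E)$. Hence $(E',Q')$ is semistable. The two sequences show that it has the same Jordan–Hölder factors as $(E,Q)$. ∎

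Call an object *general* if $E$ is locally free and both maps $E_{x_i}\to Q$ are isomorphisms. General semistable objects are dense in $M_\tau$: take a locally free representative and move $Q$ in its Grassmannian.

**Lemma 7.** *Let $r\ge2$, with $c$ as in Section 3. For all large $m$ there is a small perturbation $\tau'$ of $\tau$ such that $(E,H)$ is $\tau'$-stable whenever $E$ is general and $\tau$-semistable and $H\in P_E^\circ$.*

*Proof.* By (P), only test subsheaves with $\delta_\tau(F)=0$ matter. Let $F_j$, of rank $s_j$, be the saturation of $F|_{C_j}$ in $E_j=E|_{C_j}$. Give each new point of $C_j$ the small weight $\varepsilon\gamma_j$. This adds $\varepsilon\sum_j\gamma_ju(F_j)$ to $\delta_\tau(F)$.

Put $c'=r\sum_j|\chi(E_j)|+r|\chi_\tau(E)|$, which depends on neither $E$ nor $m$. Then
$$0=\delta_\tau(F)\le c'-\sum_je(F_j).$$
Each $e(F_j)$ is at least $-c$, so each is at most $c+c'$. Take $m>4c+2c'$. Lemma 2 gives $u(F_j)<0$ if $0<s_j<r$, and $u(F_j)=0$ otherwise. So $\delta(F)$ has become negative unless every $s_j$ is $0$ or $r$.

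Suppose that every $s_j$ equals $r$. Let $b_1,b_2$ be the lengths of $E/F$ at $x_1,x_2$, which are not both zero. Since $E$ is general, $\dim Q^F\ge r-\min(b_1,b_2)$. Hence $\delta_\tau(F)\le-r\max(b_1,b_2)<0$, and this case does not occur. This finishes the proof when $C$ is connected.

If $C$ is disconnected, there remains the case where $F$ is a subsheaf of finite colength $b$ in one $E_j$. Then $\dim Q^F\ge r-b$, so $\delta_\tau(F)\le\delta_\tau(E_j)$. The two numbers $\delta_\tau(E_j)$ do not depend on the general object $E$, and their sum is $-r^2$. After renumbering we have $\delta_\tau(E_2)<0$, so $F\subset E_1$.

Now raise the weight of one new point of $C_1$ by a further $\eta$, with $0<\eta\ll\varepsilon$. For these $F$, this adds $\eta r(\gamma_1-1)<0$. By (P), it preserves the strict inequalities already obtained. ∎

**Proof of (B).** If $r=1$, Lemma 6 shows that $M_\tau$ is the image of an open subset of $\mathbb P^1$. Being normal and projective, it is a point or $\mathbb P^1$.

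Let $r\ge2$. Choose $c$ as in Section 3, and choose $m$ large enough for Section 4 and Lemma 7. Apply Proposition 4 on each $C_j$, with the flags at $I\cap C_j$, to obtain a space $Z_j$ of ordinary parabolic bundles. Put $B=\prod_jZ_j$, and let $V_i$ be the restriction of the universal bundle to $\{x_i\}\times B$. Define
$$W=\{\,r\text{-dimensional quotients of }V_1\oplus V_2\,\}\longrightarrow B .$$

By Proposition 4(i) and (P), adding complete flags of small weight at $x_1,x_2$ changes neither stability nor semistability for $\beta$. So $\mathrm{Fl}(V_1)\times_B\mathrm{Fl}(V_2)$ is a moduli space of type (A), or a product of two such spaces. Indeed, the classifying map is a bijection onto a normal variety, hence an isomorphism.

By (A), this variety is of globally F-regular type. By Lemma 5, so is $\mathrm{Fl}(V_1\oplus V_2)$. By Lemma 1(a), so is $W$.

The variety $W$ carries a tautological family of pairs for problem (B). Take $\tau'$ from Lemma 7. We check the assumptions of Proposition 3.

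1. General objects are dense in $M_\tau$, and they lift to $M_{\tau'}$ by Lemma 7. Lemma 6, applied to $\tau'$, gives locally free representatives.
2. A stable parabolic bundle on a connected curve has only scalar automorphisms. So the isomorphism classes in $W$ are single points if $C$ is connected. Otherwise they are the orbits of the torus $\mathbb G_m$ that scales $V_1$. A $\tau'$-stable member exists by Lemma 7 and Proposition 4(ii).
3. This is Proposition 4(ii).

Hence $M_\tau$ is of globally F-regular type. ∎

**Remark.** Sun and Zhou also observe that the space $\mathcal U_{C,\omega}$ with varying determinant is of F-split type if the Jacobian $J$ is. This follows from (A), by applying the proof of Lemma 1(a), with $D=0$, to the surjection $J\times\mathcal U^L_{C,\omega}\to\mathcal U_{C,\omega}$.
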